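# Theta-finiteness for arbitrary elements of a formal loop group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutour and Patnaik attach a projective system of lattices $\Psi(x)$ to an element $x$ of a formal loop group. They prove that it is theta-finite when $x$ is polynomial and its rotation parameter satisfies $\tau<1$. We remove the polynomiality hypothesis. The system $\Psi(x)$ is a pro-Euclidean lattice exactly when a Dirichlet energy of $x$ is finite, and for $\tau<1$ it is then always theta-finite. For $\tau<1$, every point of the full arithmetic quotient has a representative of finite energy. We also determine the growth of the theta function and answer the question of Dutour and Patnaik about the dual lattice.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a split simple real Lie algebra and $G$ its simply connected Chevalley group. Let $V$ be the real form of an irreducible integrable highest weight module, of level $p\ge1$, for the untwisted affine algebra of $\mathfrak g$. It is graded by loop degree, $V=\bigoplus_{n\ge0}V[n]$. Let $N$ act by $n$ on $V[n]$, and put
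$$V_n=\bigoplus_{j\le n}V[j],\qquad V^n=\bigoplus_{j>n}V[j].$$

Garland [G1] constructed a lattice $V_{\mathbb Z}=\bigoplus V_{\mathbb Z}[n]$ and a positive definite inner product on $V$. The inner product is integral on $V_{\mathbb Z}$, and the $V[n]$ are orthogonal.

The formal loop group $\widehat G\subset GL(V)$ of [G2] is generated by the root elements $\chi_\alpha(\sigma)$ with $\sigma\in\mathbb R((t))$. Let $\widehat K$ be its subgroup of isometries and $\widehat\Gamma$ the stabilizer of $V_{\mathbb Z}$. For $\tau>0$, the loop rotation $\eta(\tau)$ is a positive multiple of $\tau^{-N}$.

For $x\in\widehat G\eta(\tau)$ and $s>0$, set
$$\|v\|_x=\|xv\|,\qquad \|v\|_{x,n}=\inf_{y\in V^n}\|v+y\|_x,\qquad \vartheta_x(s)=\log\sum_{v\in V_{\mathbb Z}}e^{-\pi s\|v\|_x^2}.$$
Following [DP], let $\Psi(x)$ be the projective system of the groups $V_{\mathbb Z}/(V_{\mathbb Z}\cap V^n)$ with the seminorms $\|\cdot\|_{x,n}$.

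### Previous results

The best previous result known to me is the main theorem of Dutour and Patnaik [DP, §4.2]:

> If $0<\tau<1$ and $x$ has a polynomial representative, then $\Psi(x)$ is theta-finite in the sense of Bost [B].

Non-polynomial $x$ are not covered. In [DP, §1.2] the authors also leave two questions open for highest weight modules:

- Does the ind-lattice $(V_{\mathbb Z},\|\cdot\|_x)$ have finite theta invariant when $\tau<1$?
- Is its dual theta-finite when $\tau>1$?

The obstacle they name is the lack of bounds for the shortest vectors in the dual of Garland's lattice. The loop group theta series of Zhu [Z] and Liu [Li] concern different lattices, which come from the standard loop representation.

### New results

Let $U=\exp(t\mathfrak g[[t]])$. By Garland's Iwasawa decomposition (see §2.2), every $x\in\widehat G\eta(\tau)$ factors as
$$x=k\,u\,T,\qquad k\in\widehat K,\quad u\in U,\quad T=\beta\,a\,\tau^{-N},\quad \beta>0,\quad a\in G(\mathbb R).\tag{1}$$
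Write $A_u=t\,u'u^{-1}=\sum_{m\ge1}A_mt^m$. With the Euclidean norm $|\cdot|$ on $\mathfrak g$ defined in §2.1, the **energy** of $x$ is
$$\mathcal E(x)=\mathcal E(u)=\sum_{m\ge1}\frac{|A_m|^2}{m}\in[0,\infty].$$
When finite, it equals $\frac1\pi\int_{\mathbb D}|u'u^{-1}|^2$, where $\mathbb D$ is the unit disc.

**Theorem A.** *Let $\tau>0$ and let $x\in\widehat G\eta(\tau)$ be arbitrary.*

1. *If $\mathcal E(x)=\infty$, then every seminorm $\|\cdot\|_{x,n}$ vanishes identically. If $\mathcal E(x)<\infty$, then each is a norm on $V/V^n$, so $\Psi(x)$ is a pro-Euclidean lattice.*
2. *If $\mathcal E(x)<\infty$ and $\tau<1$, then $\Psi(x)$ is theta-finite. Its integral points of finite norm form exactly the normed group $(V_{\mathbb Z},\|\cdot\|_x)$. Its theta function is therefore $\vartheta_x$, which depends only on $\widehat Kx\widehat\Gamma$.*
3. *If $\tau<1$, there is always $\gamma\in\widehat\Gamma\cap U$ with $\mathcal E(x\gamma)<\infty$.*
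4. *If $\tau>1$, then $\Psi(x)$ is never theta-finite. Neither is $\Psi(1)$.*

Thus for $\tau<1$, **$\Psi(x)$ is theta-finite whenever it is a pro-Euclidean lattice at all**. Moreover, every point of $\widehat K\backslash\widehat G\eta(\tau)/\widehat\Gamma$ has a theta-finite representative.

Theorem A contains the theorem of [DP]. Indeed, a polynomial $x$ lies in $\widehat K\widehat B^-\eta(\tau)$, and the negative Borel subgroup $\widehat B^-$ stabilizes each $V^n$. The seminorms are then nonzero, so $\mathcal E(x)<\infty$ by part 1.

Part 1 also corrects the assertion in [DP] that $\Psi(x)$ is a pro-Euclidean lattice for every $x$. For example, take $x=\chi_\alpha(\sigma)\eta(\tau)$ with $\sigma=\sum_{m\ge1}\sigma_mt^m$. Then $\mathcal E(x)$ is a positive multiple of $\sum m\sigma_m^2$.

- For $\sigma_m=1$, all the seminorms vanish.
- For $\sigma_m=1/(m\log(m+1))$ and $\tau<1$, the lattice is theta-finite, although $\sigma$ is unbounded on $\mathbb D$.

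The second theorem answers both questions of [DP] and gives the growth of $\vartheta_x$. Let $h^\vee$ be the dual Coxeter number. Put $\kappa=p+h^\vee$, and let $c=p\dim\mathfrak g/\kappa$ be the Sugawara central charge.

**Theorem B.** *Let $x\in\widehat G\eta(\tau)$ be arbitrary, with no condition on its energy.*

1. *If $\tau<1$, then $\vartheta_x(s)<\infty$ for all $s>0$. As $s\to0$,*
$$\log\vartheta_x(s)=\pi\sqrt{\frac{c\,\log(1/s)}{3\log(1/\tau)}}+O_x\big(\log\log(1/s)\big).$$
2. *If $\tau>1$, then $\vartheta_x\equiv\infty$, and the dual pro-Euclidean lattice $\varprojlim_n(V_{\mathbb Z}\cap V_n,\|\cdot\|_x)^\vee$ is theta-finite.*

At $\tau=1$, theta-finiteness is not decided here for general $x$.

Throughout, $C$ denotes a positive constant that may change from line to line. It may depend on $V$ and on the fixed group element. We put
$$\omega(z)=\sqrt{z+1}\,\log(z+2).$$

## 2. Preliminaries

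### 2.1 Currents

Let $(\,,)$ be the invariant form on $\mathfrak g$ for which long roots have square length $2$. Let $X\mapsto X^*$ be the Chevalley anti-involution, so that $E_\alpha^*=E_{-\alpha}$. Put $|X|^2=(X,X^*)$, and extend this to a Hermitian norm on $\mathfrak g_{\mathbb C}$.

Write $X(m)$ for the action of $X\otimes t^m$. It maps $V[n]$ to $V[n-m]$, its adjoint is $X^*(-m)$, and
$$[X(m),Y(n)]=[X,Y](m+n)+pm\,\delta_{m+n,0}(X,Y).$$
A Laurent series $Y=\sum Y_mt^m\in\mathfrak g((t))$ acts on $V$ by $\widehat Y=\sum Y_m(m)$.

Let $(e_i)$ be an orthonormal basis of $\mathfrak g$. The Sugawara formula [K, §12.8] gives a constant $\Delta\ge0$ such that, for all $v\in V$,
$$\tfrac12\sum_i\|e_i(0)v\|^2+\sum_{m\ge1}\sum_i\|e_i(m)v\|^2=\kappa\langle(N+\Delta)v,v\rangle.$$
It yields two standard energy bounds (compare [GW]). First, by Cauchy–Schwarz,
$$\Big\|\sum_{m\ge1}Y_m(m)v\Big\|^2\le\kappa\Big(\sum_{m\ge1}|Y_m|^2\Big)\langle(N+\Delta)v,v\rangle.\tag{2}$$
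Second,
$$\|X(m)v\|\le C|X|\sqrt{1+n+|m|}\;\|v\|\qquad(v\in V_n,\ m\in\mathbb Z).\tag{3}$$
For $m\ge0$, (3) is immediate. The other case follows from
$$\|X(-m)v\|^2=\|X^*(m)v\|^2+\langle[X^*,X](0)v,v\rangle+pm|X|^2\|v\|^2.$$

### 2.2 The group $U$

The group $G(\mathbb R[[t]])=U\rtimes G(\mathbb R)$ acts on $V$, with $\exp f\in U$ acting as $e^{\widehat f}$. Since $\mathbb R[[t]]$ is local, this group is generated by its root elements. Its image therefore lies in $\widehat G$.

The Iwasawa decomposition [G2, Lemma 16.14] writes each element of $\widehat G$ uniquely as a product of three factors. These are an element of $\widehat K$, an element of the positive pro-unipotent subgroup of $G(\mathbb R[[t]])$, and a positive torus element. The last acts as a positive scalar times an element of $G(\mathbb R)$. This gives (1).

The element $a$ in (1) is a finite product of exponentials. So (3) with $m=0$ gives
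$$\tau^{-n}e^{-C\sqrt{n+1}}\|v\|\le\|Tv\|\le\tau^{-n}e^{C\sqrt{n+1}}\|v\|\qquad(v\in V[n]).\tag{4}$$

For $u=\exp f$, put $R=\operatorname{Ad}u=e^{\operatorname{ad}f}$ and $A=A_u$. Then
$$A=\sum_{j\ge0}\frac{(\operatorname{ad}f)^j}{(j+1)!}(tf'),\qquad tR'=(\operatorname{ad}A)R.$$
Write CT for the constant term. We have $[\widehat f,N]=\widehat{tf'}$ and $[\widehat f,\widehat Y]=\widehat{[f,Y]}+p\operatorname{CT}(tf',Y)$. Exponentiating gives
$$uNu^{-1}=N+\widehat A,\qquad u^{-1}\widehat Yu=\widehat{R^{-1}Y}-p\operatorname{CT}(A,Y).\tag{5}$$
All these sums are finite on any given vector of $V$.

Let $\mathcal B$ be the Bergman space of series $\phi\in\mathfrak g[[t]]$ with
$$\|\phi\|_{\mathcal B}^2=\sum_{m\ge0}\frac{|\phi_m|^2}{m+1}=\frac1\pi\int_{\mathbb D}|\phi|^2<\infty.$$
Then $\|A\|_{\mathcal B}^2\le\mathcal E(u)\le2\|A\|_{\mathcal B}^2$.

Cauchy–Schwarz gives $|\phi(t)|\le\|\phi\|_{\mathcal B}/(1-|t|^2)$. Write $\phi$ as a polynomial plus a series of small norm. It follows that every $\phi\in\mathcal B$ satisfies
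$$\|\operatorname{ad}\phi(t)\|\le C_\phi+\frac1{4(1-|t|)}\qquad(t\in\mathbb D).\tag{6}$$

### 2.3 Quoted results

For a Euclidean lattice $L$ of rank $d$, put $h(L,s)=\log\sum_{v\in L}e^{-\pi s\|v\|^2}$. Let $\lambda_1(L)$ be the least norm of a nonzero vector. The following three facts are in [B]; the third is in Chapter 7.

**(L1) Subadditivity.** If $L'\subset L$ is saturated, then $h(L,s)\le h(L',s)+h(L/L',s)$.

**(L2) Poisson summation.** We have
$$h(L,s)+\tfrac d2\log s+\log\operatorname{covol}L=h(L^\vee,1/s).$$
In particular, the left side is nonnegative and nondecreasing in $s$.

**(L3) Theta-finiteness.** Let $E_0\leftarrow E_1\leftarrow\cdots$ be surjections of Euclidean lattices, each carrying the quotient norm of the next. Put $L_0=E_0$ and $L_n=\ker(E_n\to E_{n-1})$. If $\sum_nh(L_n,s)<\infty$ for all $s>0$, then the limit is theta-finite. For any theta-finite limit, the theta function is finite and equals $\log\sum e^{-\pi s\|v\|^2}$. Here the sum is over those $v=(v_n)\in\varprojlim E_n$ with $\|v\|:=\lim\|v_n\|<\infty$.

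We also use two facts about $V$.

**(V1) Integrability relation** ([LP]; [LL, §6.6]). If $X=E_{\alpha_0}$ is the highest root vector, then the operators $X(m)$ commute and $\big(\sum_{m\in\mathbb Z}X(-m)z^m\big)^{p+1}=0$ on $V$.

**(V2) Growth.** Put $d_n=\dim V[n]$ and $D(z)=\sum_{n\le z}d_n$. Then
$$\log D(z)=2\pi\sqrt{cz/6}+O(\log z)\qquad(z\to\infty).$$
Indeed, the Kac–Peterson transformation law ([KP]; [K, Ch. 13]) gives $\sum d_ne^{-nw}\sim Ce^{\pi^2c/(6w)}$ as $w\to0$ in any sector $|\arg w|\le\pi/2-\varepsilon$. Ingham's Tauberian theorem [I] then gives $D(n)\sim Cn^{-1/4}e^{2\pi\sqrt{cn/6}}$.

## 3. The finite energy criterion

Let $\mathcal H\subset\prod_nV[n]$ be the Hilbert completion of $V$. The inner product identifies $\prod_nV[n]$ with the algebraic dual of $V$. For $u\in U$, let $b_u=(u^{-1})^*$ be the operator on $\prod_nV[n]$ defined by
$$\langle z,b_u\xi\rangle=\langle u^{-1}z,\xi\rangle\qquad(z\in V).$$
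The map $u\mapsto b_u$ is a homomorphism. For $v\in V[n]$, the vector $b_uv$ equals $v$ plus terms of higher degree.

The question is when $b_uv$ lies in $\mathcal H$. Our answer is analogous to the $H^{1/2}$ condition for unitary loops in [PS] and [BP], though we use no results from those works.

**Proposition 1.** *If $\mathcal E=\mathcal E(u)<\infty$, then for $v\in V[n]$,*
$$\|b_uv\|\le\exp\Big(\tfrac12\kappa\mathcal E+\sqrt{\kappa\mathcal E(n+\Delta)}\Big)\|v\|.$$

*Proof.* Assume $v\ne0$. Write $\xi=b_uv=\sum_{j\ge0}\xi_j$ with $\xi_j\in V[n+j]$, so that $\xi_0=v$.

By (5), $u^{-1}(N+\widehat A)=Nu^{-1}$. Hence $\langle(N+\widehat A)z,\xi\rangle=n\langle z,\xi\rangle$ for all $z\in V$. Taking $z=\xi_j$ gives
$$j\|\xi_j\|^2=-\sum_{m=1}^j\langle A_m(m)\xi_j,\xi_{j-m}\rangle.\tag{7}$$

Fix $J\ge0$. For $0<r<1$, put
$$z_r=\sum_{j\le J}r^j\xi_j\in V,\quad F(r)=\|z_r\|^2,\quad \psi(r)=\frac{rF'(r)}{2F(r)},\quad M(r)=\sum_{m\ge1}|A_m|^2r^{2m}.$$
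Then $\psi\ge0$ and $\langle Nz_r,z_r\rangle=(n+\psi)F$. Multiply (7) by $r^{2j}$, sum over $j\le J$, and apply (2):
$$\psi F=-\Big\langle\sum_{m\ge1}r^mA_m(m)z_r,\;z_r\Big\rangle\le\sqrt{\kappa M(\psi+n+\Delta)}\;F.$$
Solving this quadratic inequality gives
$$\psi\le\kappa M+\sqrt{\kappa(n+\Delta)M}.$$

We also have
$$\int_0^1M\,\frac{dr}r=\frac{\mathcal E}2,\qquad \Big(\int_0^1\sqrt M\,\frac{dr}r\Big)^2\le\int_0^1\frac M{r^2}\,dr=\sum_{m\ge1}\frac{|A_m|^2}{2m-1}\le\mathcal E.$$
Therefore
$$\tfrac12\log\frac{F(1)}{F(0)}=\int_0^1\psi\,\frac{dr}r\le\tfrac12\kappa\mathcal E+\sqrt{\kappa\mathcal E(n+\Delta)}.$$
Let $J\to\infty$. ∎

**Proposition 2.** *If $b_uv\in\mathcal H$ for a single nonzero $v\in V$, then $\mathcal E(u)<\infty$.*

*Proof.* Constants in this proof may depend on $v$. Let $v_0$ be the nonzero homogeneous component of $v$ of lowest degree, and scale $v$ so that $\|v_0\|=1$. Put $\xi=b_uv$. For $m\in\mathbb Z$, define $\mu_m,\phi_m\in\mathfrak g$ by
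$$(\mu_m,X)=\langle X(-m)v_0,v\rangle,\qquad(\phi_m,X)=\langle X(-m)uv_0,\xi\rangle\qquad(X\in\mathfrak g).$$

For degree reasons, $\mu_m=0$ when $m<0$ and when $m$ is large. So $\mu=\sum\mu_mt^m$ is a polynomial, and $\langle\widehat Yv_0,v\rangle=\operatorname{CT}(\mu,Y)$ for all $Y\in\mathfrak g((t))$. By (5) and the invariance of the form,
$$(\phi_m,X)=\langle u^{-1}X(-m)uv_0,v\rangle=\operatorname{CT}(R\mu-pA,\;Xt^{-m}).$$
Thus $\phi=\sum\phi_mt^m$ lies in $\mathfrak g[[t]]$, and
$$\phi=R\mu-pA.\tag{8}$$

Choose $n$ with $uv_0\in V_n$. For $m\ge0$, the vector $X(-m)uv_0$ has components only in degrees $m,\dots,m+n$. By (3),
$$|\phi_m|^2\le C(m+1)\sum_{j=m}^{m+n}\|\xi[j]\|^2,$$
where $\xi[j]$ is the component of $\xi$ in $V[j]$. Since $\xi\in\mathcal H$, we get $\phi\in\mathcal B$.

It remains to show that $R\mu\in\mathcal B$. Substitute (8) into $tR'=(\operatorname{ad}A)R$ and use $\operatorname{ad}(R\mu)R=R\operatorname{ad}\mu$. This gives
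$$p\,tR'=R\operatorname{ad}\mu-(\operatorname{ad}\phi)R.$$
This is a linear system for $R$. Its right side has coefficients holomorphic on $\mathbb D$, so $0$ is at worst a singularity of the first kind. Formal power series solutions of such a system converge near $0$ [CL, Ch. 4, §3]. They then extend holomorphically to $\mathbb D$, since there is no other singular point.

By (6), for $\frac12\le|t|<1$,
$$\|R'(t)\|\le\Big(C+\frac1{4(1-|t|)}\Big)\|R(t)\|.$$
Gronwall's inequality along radii gives $\|R(t)\|\le C(1-|t|)^{-1/4}$. Hence $R\mu$ is square integrable on $\mathbb D$, and (8) gives $A\in\mathcal B$. ∎

The next result will identify the limiting norm of $\Psi(x)$.

**Proposition 3.** *If $\mathcal E(u)<\infty$, then $b_uV$ is dense in $\mathcal H$.*

*Proof.* The series $A/t$ lies in $\mathcal B$, and $R'=\operatorname{ad}(A/t)R$. So $R$ is holomorphic and invertible on $\mathbb D$.

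For $0<r<1$, put $u_r(t)=u(rt)$ and $y_r=uu_r^{-1}$. Then
$$A_{u_r^{-1}}(t)=-R(rt)^{-1}A(rt),\qquad A_{y_r}(t)=A(t)-R(t)R(rt)^{-1}A(rt).$$
Fix $v\in V[n]$.

*Step 1: $b_{y_r}v$ lies in the closure of $b_uV$.* Write $u^*v=\sum_j\zeta_j$ with $\zeta_j\in V[n+j]$. Since $u_r=r^{-N}ur^N$, we have $b_{u_r^{-1}}v=\sum_jr^j\zeta_j$.

The series $A_{u_r^{-1}}$ converges beyond the closed unit disc, so $u_r^{-1}$ has finite energy. Proposition 1 then gives $\sum r^{2j}\|\zeta_j\|^2<\infty$ for every $r<1$. Hence $\|\zeta_j\|\le e^{o(j)}$.

By Proposition 1 for $u$, the series $\sum_jr^jb_u\zeta_j$ converges absolutely in $\mathcal H$. Comparing homogeneous components shows that its sum is $b_{y_r}v$.

*Step 2: $\sup_r\mathcal E(y_r)<\infty$.* Apply (6) to $A/t$, and use Gronwall's inequality on the segment from $rt$ to $t$. This gives
$$\|R(t)R(rt)^{-1}\|\le C\Big(\frac{1-r|t|}{1-|t|}\Big)^{1/4}.$$
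With $M$ as in Proposition 1, it therefore suffices to bound
$$\int_0^1\Big(\frac{1-r\rho}{1-\rho}\Big)^{1/2}M(r\rho)\,d\rho$$
uniformly in $r$. The function $M$ is nondecreasing, and $\int_0^1M\le\mathcal E(u)$.

For $\rho\le r$, the fraction is at most $2$. This range contributes at most $\sqrt2\,\mathcal E(u)$.

For $\rho\ge r$, we have $1-r\rho\le2(1-r)$. This range contributes at most
$$2\sqrt2\,(1-r)M(r)\le2\sqrt2\int_r^1M\le2\sqrt2\,\mathcal E(u).$$

*Step 3.* By Step 2 and Proposition 1, the vectors $b_{y_r}v$ are bounded in $\mathcal H$. As $r\to1$, each homogeneous component tends to that of $v$. Hence $b_{y_r}v\to v$ weakly. A closed subspace is weakly closed, so Step 1 gives $v\in\overline{b_uV}$. ∎

## 4. Short spanning vectors in Garland's lattice

Let $\Gamma_0\subset G(\mathbb R)$ be generated by the elements $\exp E_\alpha$. It preserves $V_{\mathbb Z}$. The span of the $\Gamma_0$-orbit of $E_{\alpha_0}$ is stable under every $\operatorname{ad}E_\alpha=\log(\operatorname{Ad}\exp E_\alpha)$. It is thus a nonzero ideal, hence all of $\mathfrak g$.

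Choose a basis $(X_i)$ of $\mathfrak g$ inside this orbit. By conjugation, each $X_i$ satisfies (V1), and the operators $X_i(m)$ and $\exp(\pm X_i(m))$ preserve $V_{\mathbb Z}$.

**Proposition 4.** *The space $V[n]$ is spanned over $\mathbb R$ by vectors of $V_{\mathbb Z}[n]$ of norm at most $e^{C\omega(n)}$. Consequently*
$$\lambda_1(V_{\mathbb Z}[n]^\vee)\ge e^{-C\omega(n)}.$$

*Proof.* We use a straightening argument of the kind in [LP] and [FS].

Let $F_\ell$ be the span of the vectors obtained from $V[0]$ by applying at most $\ell$ operators $Y(-m)$ with $m\ge1$. These spaces exhaust $V$. Induction on $\ell$ shows that $Y(m)F_\ell\subset F_\ell$ for $m\ge0$.

For $m\ge1$, the operators $X_i(-m)$ induce commuting operators $y_{i,m}$ on $\operatorname{gr}V=\bigoplus F_\ell/F_{\ell-1}$. They generate $\operatorname{gr}V$ from $V[0]$.

In the relation (V1) for $X_i$, any term containing a factor $X_i(m)$ with $m\ge0$ maps $F_\ell$ into $F_{\ell+p}$. Hence
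$$\Big(\sum_{m\ge1}y_{i,m}z^m\Big)^{p+1}=0\quad\text{on }\operatorname{gr}V.$$
The coefficient of $z^{(p+1)m}$ expresses $y_{i,m}^{p+1}$ as a combination of monomials $y_{i,m_0}\cdots y_{i,m_p}$ with
$$\sum m_j=(p+1)m,\qquad\sum m_j^2>(p+1)m^2.$$
In loop degree $n$, the sum of the squares of the modes is at most $n^2$. Repeated substitution therefore terminates.

It follows that $V[n]$ is spanned by vectors
$$X_{i_1}(-m_1)\cdots X_{i_\ell}(-m_\ell)\,w,\qquad1\le m_1\le\dots\le m_\ell,\quad\sum m_j=n,$$
where each pair $(i,m)$ occurs at most $p$ times and $w$ belongs to a fixed basis of $V_{\mathbb Z}[0]$. These vectors are integral.

Each mode occurs at most $p\dim\mathfrak g$ times, so $m_j\ge j/(p\dim\mathfrak g)$. Hence $\ell\le\sqrt{2pn\dim\mathfrak g}$. By (3), each spanning vector has norm at most $C(C\sqrt{n+1})^\ell\le e^{C\omega(n)}$.

Finally, a nonzero element of the dual lattice takes a nonzero integer value on one of these vectors. This gives the second assertion. ∎

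**Remark.** The order $\sqrt n\log n$ cannot be improved in general. Consider the basic module of $\widehat{\mathfrak{sl}}_2$. The part of $V_{\mathbb Z}[n]$ of $\mathfrak{sl}_2$-weight zero is an orthogonal summand of rank $P(n)$, the partition number. By [BK], its Gram determinant is $2^{P(n)\bar\ell_n}$, where $\bar\ell_n$ is the mean number of parts of a partition of $n$. By [EL], $\bar\ell_n\gg\sqrt n\log n$. For some $\varepsilon>0$ and all large $n$, Minkowski's theorem then gives
$$\lambda_1(V_{\mathbb Z}[n]^\vee)\le\sqrt{P(n)}\,2^{-\bar\ell_n/2}\le e^{-\varepsilon\omega(n)}.$$

## 5. A summation lemma

**Lemma 5.** *Let $q>1$, and let $L_n$ be Euclidean lattices of rank $d_n$ with $\lambda_1(L_n)\ge q^ne^{-C\omega(n)}$. Then $\sum_nh(L_n,s)<\infty$ for all $s>0$. Moreover, there is $K>0$ such that for all large $\nu$,*
$$\sum_nh(L_n,q^{-2\nu})\le K\nu\,D\big(\nu+K\omega(\nu)\big).$$

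*Proof.* We begin with a packing estimate, a variant of the bound of Groenewegen used in [DP]. Let $L$ have rank $d\ge1$, and put $y=\pi s\lambda_1(L)^2$.

For $j\ge1$, the number of vectors with $j\le\|v\|^2/\lambda_1(L)^2<j+1$ is at most $(1+2\sqrt{j+1})^d\le4^{jd}$. Hence
$$h(L,s)\le\sum_{j\ge1}(4^de^{-y})^j\le2e^{-y/2}\qquad\text{if }y\ge4d.\tag{9}$$
If $y<4d$, compare $s$ with $4ds/y$ using the monotonicity in (L2). In all cases we obtain
$$h(L,s)\le1+\tfrac d2\log^+(4d/y).\tag{10}$$

Now write $s=q^{-2\nu}$. The value of $y$ for $L_n$ satisfies $y_n\ge q^{2(n-\nu)}e^{-C\omega(n)}$. By (V2), $d_n\le e^{C\omega(n)}$. So there is $K_1$, independent of $\nu$, such that
$$n-K_1\omega(n)\ge\nu\quad\Longrightarrow\quad y_n\ge4d_n+2n.$$
For these $n$, (9) gives $h(L_n,s)\le2e^{-n}$. For fixed $\nu$ this covers all but finitely many $n$, which proves convergence.

For large $\nu$, it covers every $n\ge\nu+2K_1\omega(\nu)$. The remaining $n$ are at most $2\nu$, and for them (10) gives $h(L_n,s)\le C\nu d_n$. Summing proves the bound. ∎

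## 6. Proof of Theorem B

Write $x=kuT$ as in (1). Let $S_n=(V_{\mathbb Z}\cap V_n,\|\cdot\|_x)$, with $S_{-1}=0$. Let $Q_n=S_n/S_{n-1}$, with the quotient norm.

The operator $uT$ maps $V_{n-1}$ onto itself, and $uTv\equiv Tv\pmod{V_{n-1}}$ for $v\in V[n]$. Therefore
$$Q_n\cong(V_{\mathbb Z}[n],\|T\cdot\|),$$
independently of $u$.

Nonzero vectors of $V_{\mathbb Z}$ have norm at least $1$. So (4) gives
$$\lambda_1(Q_n)\ge\tau^{-n}e^{-C\sqrt{n+1}}.\tag{11}$$
By (4) and Proposition 4, $Q_n$ contains $d_n$ independent vectors of norm at most $\tau^{-n}e^{C\omega(n)}$. Hence
$$\lambda_1(Q_n^\vee)\ge\tau^ne^{-C\omega(n)},\qquad\operatorname{covol}Q_n\le\big(\tau^{-n}e^{C\omega(n)}\big)^{d_n}.\tag{12}$$
The second bound uses Hadamard's inequality. Since $\operatorname{covol}S_n=\prod_{j\le n}\operatorname{covol}Q_j$, (L2) gives
$$\vartheta_x(s)\ge h(S_n,s)\ge\sum_{j\le n}d_j\big(j\log\tau-C\omega(j)-\tfrac12\log s\big).\tag{13}$$

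**The case $\tau<1$.** By (L1),
$$\vartheta_x(s)=\sup_nh(S_n,s)\le\sum_nh(Q_n,s).$$
By (11), Lemma 5 applies with $q=1/\tau$. Thus $\vartheta_x$ is finite.

Write $s=\tau^{2\nu}$ with $\nu$ large. If $K$ is a sufficiently large constant, every bracket in (13) with $j\le\nu-K\omega(\nu)$ is at least $1$. Together with Lemma 5, this gives
$$D\big(\nu-K\omega(\nu)\big)\le\vartheta_x(s)\le K\nu\,D\big(\nu+K\omega(\nu)\big).$$
Now $\sqrt{\nu\pm K\omega(\nu)}=\sqrt\nu+O(\log\nu)$. So (V2) yields
$$\log\vartheta_x(s)=2\pi\sqrt{c\nu/6}+O(\log\nu).$$
Substituting $\nu=\log(1/s)/(2\log(1/\tau))$ proves part 1.

**The case $\tau>1$.** The right side of (13) tends to $+\infty$ with $n$, so $\vartheta_x\equiv\infty$. The kernel of $S_n^\vee\to S_{n-1}^\vee$ is isometric to $Q_n^\vee$. By (12), Lemma 5 applies to these kernels with $q=\tau$. Then (L3) proves part 2. ∎

## 7. Proof of Theorem A

Write $x=kuT$ and $b=b_u$. Since $TV^n=V^n$, the number $\|v\|_{x,n}$ is the distance in $\mathcal H$ from $uTv$ to $uV^n$.

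A vector $z\in\mathcal H$ is orthogonal to $uV^n$ exactly when $u^*z\in V_n$, that is, when $z\in bV_n$. Let $P_n$ be the orthogonal projection onto $bV_n\cap\mathcal H$. Then
$$\|v\|_{x,n}=\|P_n\,uTv\|.\tag{14}$$

**Part 1.** If $\mathcal E(x)=\infty$, Proposition 2 gives $bV_n\cap\mathcal H=0$. So (14) vanishes identically.

If $\mathcal E(x)<\infty$, Proposition 1 gives $bV_n\subset\mathcal H$. For $w\in V_n$ we have $\langle uTv,bw\rangle=\langle Tv,w\rangle$. Hence
$$\|v\|_{x,n}=\sup_{0\ne w\in V_n}\frac{|\langle Tv,w\rangle|}{\|bw\|}.\tag{15}$$
This is positive whenever $v\notin V^n$.

**Part 2.** Let $v[n]$ be the degree $n$ component of $v$. If it is nonzero, take $w=Tv[n]$ in (15). Proposition 1 and (4) give
$$\|v\|_{x,n}\ge e^{-C\sqrt{n+1}}\|Tv[n]\|\ge\tau^{-n}e^{-C\sqrt{n+1}}\|v[n]\|.\tag{16}$$
The $n$-th kernel of $\Psi(x)$ is $(V_{\mathbb Z}[n],\|\cdot\|_{x,n})$. By (16), Lemma 5 applies to these kernels with $q=1/\tau$. By (L3), $\Psi(x)$ is theta-finite.

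An integral point of $\Psi(x)$ is an element $v\in\prod_nV_{\mathbb Z}[n]$. Suppose its norm is finite. Applying (16) to its truncations shows that $\|v[n]\|\to0$. Since $\|v[n]\|^2$ is an integer, $v\in V_{\mathbb Z}$.

Conversely, let $v\in V_{\mathbb Z}$. By Proposition 3, $P_n\to1$ strongly. So (14) gives
$$\lim_n\|v\|_{x,n}=\|uTv\|=\|v\|_x.\tag{17}$$
This identifies the integral points of finite norm with $(V_{\mathbb Z},\|\cdot\|_x)$. By (L3), the theta function of $\Psi(x)$ is $\vartheta_x$. It is invariant under $\widehat K$ on the left and $\widehat\Gamma$ on the right by its definition.

**Part 3.** We carry out Garland's unipotent reduction [G2, §18] in logarithmic coordinates. Put $u_1=T^{-1}uT\in U$. With the basis $(X_i)$ of §4, consider elements
$$\gamma_m=\prod_i\exp(n_{i,m}X_it^m),\qquad n_{i,m}\in\mathbb Z,\quad m\ge1.$$
By the Campbell–Hausdorff formula, right multiplication by $\gamma_m$ leaves the coefficients of $t,\dots,t^{m-1}$ in the logarithm unchanged. It adds $\sum_in_{i,m}X_i$ to the coefficient of $t^m$.

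The product $\gamma=\gamma_1\gamma_2\cdots$ converges $t$-adically in $U$. Choosing the integers successively, we can arrange that $u_1\gamma=\exp f$, with every coefficient of $f$ in $\sum_i[0,1)X_i$. Each $\gamma_m$ stabilizes $V_{\mathbb Z}$ and acts trivially on $V_{m-1}$. Hence $\gamma\in\widehat\Gamma\cap U$.

Now
$$x\gamma=kT\exp f=k\,\exp\big(\operatorname{Ad}(a)f(\tau t)\big)\,T.$$
The series $f(\tau t)$ is holomorphic on $|t|<1/\tau$. The logarithmic derivative of the middle factor is therefore holomorphic there too. Since $1/\tau>1$, we get $\mathcal E(x\gamma)<\infty$.

**Part 4.** By part 1, we may assume $\mathcal E(x)<\infty$. Equation (17) holds for every $\tau$. By (L3), theta-finiteness would therefore force $\vartheta_x(s)<\infty$. For $\tau>1$, this contradicts Theorem B.

For $x=1$, note that the affine Weyl group has representatives in $\widehat K\cap\widehat\Gamma$. The orbit of the highest weight is infinite because $p>0$. So $V_{\mathbb Z}$ contains infinitely many unit vectors, and $\vartheta_1\equiv\infty$. ∎
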